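\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cl}[1]{\widehat{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Rel}{Rel}

\begin{document}

\title{Graph Models for Left, Right and Two-Sided Adequate Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kambites represented free left adequate monoids by labelled trees. We extend
his theorem to every left, right or two-sided adequate monoid presented by
relations having an idempotent on one side. Elements are represented by graphs,
obtained from trees by three local moves. The result includes the pretzel
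monoids of Heath, Kambites and Szak\'acs, supplies their two-sided
counterparts, and specialises to Stephen's procedure for inverse monoids. We
then show that its analogue for arbitrary presentations is false, and determine
exactly which left, right and two-sided adequate monoids admit automata like
Stephen's. They are those which embed in monoids of binary relations, and they
are characterised by conditions on a natural preorder.
\end{abstract}

\maketitle

\section{Introduction}

A monoid is \textit{left adequate} if its idempotents commute and each element
cancels on the right in the same circumstances as some idempotent.
\textit{Right adequate} monoids are the duals, and \textit{adequate} monoids
have both properties. These classes go back to Fountain \cite{Fountain}. Every
inverse monoid and every right cancellative monoid is left adequate. With
suitable unary operations each class is a quasivariety, so its members can be
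specified by generators and relations.

Presentations of inverse monoids are understood through graphs. Munn
\cite{Munn} represented free inverse monoids by trees, Margolis and Meakin
\cite{MM} used subgraphs of Cayley graphs of groups, and Stephen \cite{Stephen}
treated all presentations. Stephen builds an automaton from each word by sewing
on relations and folding edges. Two words are equal exactly when each is
accepted by the automaton of the other.

For left adequate monoids the first step was taken by Kambites \cite{KLeft},
who showed that the free objects consist of directed trees, multiplied by
gluing and retracting. He treated the two-sided case in \cite{KFree}; an
algebraic approach is due to Branco, Gomes and Gould \cite{BGG}. The second step
was taken by Heath, Kambites and Szak\'acs \cite{HKS}. Given a right
cancellative monoid $C$, they describe by finite graphs the left adequate
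\textit{pretzel monoid}, whose relations make idempotent each word representing
the identity of $C$. They consider only the left-handed case, and regard an
analogue of Stephen's method as a distant goal. More recently, Heath
\cite{Heath} has described free left $h$-adequate semigroups by trees, and
Gomes, Gould and Wang \cite{GGW} have developed the algebraic structure theory.
So far as we know, \cite{HKS} remains the furthest extension of Kambites'
theorem to presentations.

Here we extend the theorem to all \textit{semispecial} presentations, meaning
those in which each relation has the form $u=v^+$ for arbitrary terms $u$ and
$v$. We do so in the left, right and two-sided settings
(Theorem~\ref{thm_main}). Free objects, pretzel monoids and all inverse monoids
have such presentations. Our procedure combines Stephen's sewing, the
identification of vertices used in \cite{HKS}, and Stallings folding
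\cite{Stallings}. The new feature is that two edges are folded only when one of
them lies on a directed cycle. The limiting process is an instance of the
\textit{chase} of database theory \cite{MMS}.

One would like the same theorem for every presentation. We show that this is
impossible: there is a presentation with two relations for which no choice of
automata gives Stephen's criterion (Proposition~\ref{prop_example}). We then
characterise the monoids for which suitable automata do exist
(Theorem~\ref{thm_char}). In the two-sided case the condition is just that the
preorder generated by $aeb\preceq ab$, for $e$ idempotent, is antisymmetric. In
the one-sided case there is one further condition. The same conditions
characterise embeddability in a monoid of binary relations. The relevance of
such orders is familiar from Stokes' ordered Ehresmann semigroups
\cite{Stokes}, and our embedding is a refinement of Zarecki\u{\i}'s
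representation of ordered semigroups \cite{Zareckii}. Without adequacy, algebras
of relations with composition and domain are known not to be finitely
axiomatisable \cite{HM}.

Section~\ref{sec_prelim} fixes notation and recalls the results we need.
Section~\ref{sec_semispecial} treats semispecial presentations and
Section~\ref{sec_arbitrary} arbitrary ones. Section~\ref{sec_remarks} draws some
consequences.

\section{Preliminaries}\label{sec_prelim}

Let $M$ be a monoid whose idempotents commute. They form a semilattice $E$,
ordered by $e\le f$ if $ef=e$. The monoid is left adequate if for each $a\in M$
there is an idempotent $a^+$, necessarily unique, such that
$xa=ya\iff xa^+=ya^+$ for all $x,y\in M$. The dual idempotent in a right adequate
monoid is written $a^*$. Morphisms are required to preserve these operations.
For $a,b\in M$ and $e\in E$ we use without comment the standard rules
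\[
a^+a=a,\quad e^+=e,\quad (ab)^+=(ab^+)^+\le a^+,\quad (ea)^+=ea^+
\]
and their duals. They imply that $(ae)^+$ is monotone in $e$. Because
idempotents commute, the regular elements form an inverse submonoid, in which
$r^+=rr^{-1}$.

The following lemma is from \cite{HKS}; we include the short proof.

\begin{lemma}\label{lem_idem}
Let $M$ be left adequate and suppose $ab\in E$. Then $ab^+=aba$, and
$aeb\in E$ for every $e\in E$.
\end{lemma}
\begin{proof}
Put $f=ab$ and $g=bfa$. Then $g$ is idempotent, $ag=fa$, $bag=g$ and
$gb^+=b^+g=g$. Since $(ab^+)^+=f$, we have $ab^+=fab^+=agb^+=ag=aba$. Hence
$aeb=ab^+eb=ageb$, and $(aeb)^2=ae(bag)eb=ageb=aeb$.
\end{proof}

\begin{lemma}\label{lem_reg}
Let $M$ be left adequate and suppose $ab$ is regular. Then $ab^+=(ab)^+a$, and
this element is regular.
\end{lemma}
\begin{proof}
Put $r=ab$. As $a(br^{-1})=r^+$, Lemma~\ref{lem_idem} gives
$a(br^{-1})^+=r^+a$. Since $(br^{-1})^+\le b^+$, it follows that
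$r^+a=r^+ab^+=ab^+$. Finally $(r^+a)(br^{-1})(r^+a)=r^+a$.
\end{proof}

Fix a set $\Sigma$. A \textit{graph} is a directed multigraph, possibly infinite,
with edges labelled by elements of $\Sigma$. \textit{Paths} are directed, and may
be empty or repeat edges. An edge is \textit{cyclic} if it lies on a closed path.
It is a \textit{bridge} if its removal disconnects the underlying undirected
graph. A \textit{birooted} graph has distinguished \textit{start} and
\textit{end} vertices, and a path from the former to the latter is
\textit{complete}. Morphisms preserve incidence, labels and, where present,
roots. Two birooted graphs are \textit{equivalent} if each has a morphism to the
other. The birooted graph $G\times H$ is formed by gluing the end of $G$ to the
start of $H$. We obtain $G^{(+)}$ by moving the end of $G$ to its start, and
$G^{(*)}$ by moving the start to the end.

A \textit{tree} is a finite birooted graph whose underlying undirected graph is a
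tree, and which has a complete path, called its \textit{trunk}. It is
\textit{idempotent} if its roots coincide, and \textit{left adequate} if every
vertex can be reached by a path from the start. A word is identified with the
tree consisting of a trunk with that label. A \textit{retract} is the image of an
idempotent endomorphism, and a graph with no proper retract is \textit{pruned}.

We handle two cases together. In the \textit{left case}, $\cQ$ is the class of
left adequate monoids and ``tree'' always means ``left adequate tree''. In the
\textit{two-sided case}, $\cQ$ is the class of adequate monoids and all trees are
allowed. Text in square brackets applies to the two-sided case only. Results for
right adequate monoids follow from the left case by duality.

\begin{theorem}[Kambites \cite{KFree,KLeft}]\label{thm_K}
Every tree is built from the elements of $\Sigma$ and the one-vertex tree using
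$\times$, $(+)$ \textup{[}and $(*)$\textup{]}. Any map from $\Sigma$ to a monoid
$M\in\cQ$ extends uniquely to a map $\rho$ on trees carrying these operations to
the operations of $M$. If $S$ is a retract of $T$ then $\rho(S)=\rho(T)$. The
pruned trees form the free object of $\cQ$ on $\Sigma$.
\end{theorem}

We call $\rho(T)$ the \textit{value} of $T$, and write $x$ for $\rho(x)$ when
$x\in\Sigma$. A \textit{relation} is a formal equation between two trees.

A tree $T$ can be \textit{read from $u$ to $v$} in a graph $G$ if it has a
morphism to $G$ taking its start to $u$ and its end to $v$. When $u=v$ we say it
can be read \textit{at} $v$. Let $T_G$ be the set of all such pairs $(u,v)$. A
birooted graph \textit{accepts} $T$ if $T$ can be read from its start to its end.

Let $\Rel(V)$ be the monoid of binary relations on a set $V$, composed from left
to right. For a relation $\gamma$, let $\gamma^+$ and $\gamma^*$ be the identity
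relations on its domain and range. If $G$ has vertex set $V$, then
$T\mapsto T_G$ carries the operations on trees to those of $\Rel(V)$.

\section{Semispecial Presentations}\label{sec_semispecial}

A presentation is \textit{semispecial} if each relation has an idempotent tree on
at least one side. A relation $U=P$ with $P$ idempotent is equivalent to the two
relations $U=U^{(+)}$ and $U^{(+)}=P$. So we may assume the presentation is
\[
\langle\,\Sigma\mid U=U^{(+)}\ (U\in W),\quad P=Q\ ((P,Q)\in R)\,\rangle,
\tag{$\ast$}
\]
where $W$ is a set of trees and $R$ is a symmetric set of pairs of idempotent
trees. We fix such a presentation, with no restriction on cardinalities.

\begin{definition}[Closed graphs]
A graph is \textit{closed} if the following hold.
\begin{itemize}
\item[(C1)] If $(P,Q)\in R$ and $P$ can be read at $v$, then so can $Q$.
\item[(C2)] If $U\in W$ can be read from $u$ to $v$, then $u=v$.
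\item[(C3)] If two edges have the same label and at least one is cyclic, then
they have the same origin if and only if they have the same terminus.
\end{itemize}
\end{definition}

To each condition corresponds a \textit{move}. \textit{Sewing} attaches a new
copy of $Q$ at a vertex where $P$ can be read. \textit{Identification} merges the
vertices $u$ and $v$ in (C2). \textit{Folding} applies to two edges as in (C3)
which share their origin or their terminus, and merges their other endpoints.
Edges are never merged. A graph obtained from $G$ by finitely many moves is
\textit{derived} from $G$.

To pass to a limit, we name the sewn copies in advance. Attach at each vertex $v$
of $G$ a copy $Q_v$ of each tree $Q$ occurring in $R$. Do the same at every new
vertex, and so on, obtaining a graph $G^\infty$. We regard a derived graph as a
subgraph of $G^\infty$ together with an equivalence relation on its vertices.
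Sewing at an equivalence class adds $Q_v$ for some member $v$ of the class, and
does nothing if $Q_v$ is already present.

Order the derived graphs by inclusion of subgraphs and of equivalence relations.
A move which is available in one of them is available in every larger one. So if
$H$ and $H'$ are derived from $G$, we may repeat on $H$ the moves which produced
$H'$, and obtain a graph derived from $H$ lying above $H'$. The derived graphs
therefore form a directed system. Its limit $\cl G$ is the \textit{closure} of
$G$. Any finite configuration in $\cl G$, such as a path or a reading of a tree,
already occurs in some graph derived from any given $H$. If $G$ is birooted then
so is $\cl G$, but the underlying graph of $\cl G$ does not depend on the roots.

\begin{proposition}\label{prop_closure}
The graph $\cl G$ is closed, and every morphism from $G$ to a closed graph
factors through $\cl G$.
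\end{proposition}
\begin{proof}
The hypothesis of any instance of (C1)--(C3) in $\cl G$ holds in some derived
graph, where one move supplies the conclusion.

Let $\phi$ be a morphism from $G$ to a closed graph. Extend it recursively to
part of $G^\infty$: whenever $\phi(v)$ is defined and $Q$ can be read at
$\phi(v)$, choose such a reading as the image of $Q_v$. By (C1)--(C3) and
induction on the number of moves, the extension is defined on every derived graph
and respects its equivalence relation.
\end{proof}

It follows at once that the following conditions on trees $S$ and $T$ are
equivalent:
\begin{itemize}
\item $\cl S$ and $\cl T$ are equivalent birooted graphs;
\item $\cl S$ accepts $T$ and $\cl T$ accepts $S$;
\item $S_H=T_H$ for every closed graph $H$.
\end{itemize}
We write $S\equiv T$ when they hold. By the third condition, $\equiv$ is a
congruence on the algebra of trees. Let $\cG$ be the quotient. We may view $\cG$
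as the set of equivalence classes of the graphs $\cl T$. By
Proposition~\ref{prop_closure}, multiplication is given by gluing and taking the
closure, and the unary operations by moving a root. Our aim is to show that $\cG$
is the monoid presented by $(\ast)$.

Call a graph \textit{tree-like} if it is connected and each edge is either cyclic
or a bridge. A path crosses a bridge at most once, and crosses it exactly when it
separates the endpoints of the path. Thus two paths with the same endpoints cross
the same bridges in the same order. Between bridges, a path in a tree-like graph
stays in one strongly connected component.

\begin{lemma}\label{lem_treelike}
Let $T$ be a tree. Then $\cl T$ and all graphs derived from $T$ are tree-like. In
the left case, each of their vertices can be reached from the start.
\end{lemma}
\begin{proof}
Sewing clearly preserves these properties. Each other move merges the two ends of
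a path. For identification, this path is the image of the trunk of $U$. For
folding, let the cyclic edge run from $u$ to $v$, and choose a path $\pi$ from $v$
back to $u$. If the second edge starts at $u$, take $\pi$ followed by that edge.
If it ends at $v$, take that edge followed by $\pi$.

When the ends of a path are merged, its edges become cyclic. A bridge not on the
path has both merged vertices on the same side, and so remains a bridge. This
deals with derived graphs. An undirected cycle through an edge of $\cl T$ occurs
in some derived graph, so the result passes to the limit.
\end{proof}

\begin{lemma}\label{lem_rigid}
If the labels of two complete paths in $\cl T$ have a common prefix, then the
paths visit the same vertices while reading it. The same holds for a common
suffix.
\end{lemma}
\begin{proof}
For prefixes, it suffices to show that two edges with the same label and origin,
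each on a complete path, have the same terminus. If either is cyclic, this is
(C3). Otherwise both are bridges separating the start from the end, so they lie
on a single complete path. If they were distinct, this path would return to their
common origin, making one of them cyclic. The argument for suffixes is dual.
\end{proof}

\begin{proposition}\label{prop_adequate}
The monoid $\cG$ lies in $\cQ$ and satisfies the relations $(\ast)$.
\end{proposition}
\begin{proof}
The relations hold in every closed graph, and hence in $\cG$. The laws of binary
relations show that the elements $a^+$ of $\cG$ are commuting idempotents, and
that $a^+a=a$. It remains to show that every idempotent has this form, and that
$ac=bc$ implies $ac^+=bc^+$.

Suppose $T\times T\equiv T$, and let $w$ be the label of the trunk of $T$. Then
$\cl T$ has complete paths labelled $w$ and $ww$. By Lemma~\ref{lem_rigid}, the
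midpoint of the latter is both the end and the start of $\cl T$. So $\cl T$ is
also the closure of $T^{(+)}$, and $T\equiv T^{(+)}$.

Now suppose $A\times C\equiv B\times C$. Let $G$ be the closure of $A\times C$,
and $v$ the image in $G$ of the vertex at which $A$ and $C$ were glued. Since $G$
accepts $B\times C$, there is a vertex $v'$ such that $B$ can be read from the
start to $v'$, and $C$ from $v'$ to the end. Lemma~\ref{lem_rigid} gives $v'=v$.
Moving the end of $G$ to $v$ produces the closure of $A\times C^{(+)}$, which
therefore accepts $B\times C^{(+)}$. By symmetry,
$A\times C^{(+)}\equiv B\times C^{(+)}$. [Right adequacy follows dually.]
\end{proof}

Now let $M\in\cQ$, and fix a map $\Sigma\to M$ under which the relations $(\ast)$
hold. We must show that $S\equiv T$ implies $\rho(S)=\rho(T)$. Derived graphs
are not trees, so we need a way to evaluate them in $M$.

Given a map $\eps$ from the vertices of a graph to $E$, define the
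\textit{weight} of a path $v_0\ar{x_1}v_1\ar{x_2}\cdots\ar{x_n}v_n$ to be
\[
\eps(v_0)\,x_1\,\eps(v_1)\,x_2\cdots x_n\,\eps(v_n).
\]
The weight of a concatenation of paths is the product of their weights.

\begin{definition}[Weightings]
Let $G$ be derived from a tree $T$. A \textit{weighting} of $G$ is a map $\eps$ as
above such that:
\begin{itemize}
\item[(W1)] if an edge from $u$ to $v$ has weight $c$, then $c^+=\eps(u)$
[and $c^*=\eps(v)$];
\item[(W2)] each $\eps(v)$ is the value of an idempotent tree which can be read
at $v$;
\item[(W3)] each closed path at $v$ has weight $\eps(v)$;
\item[(W4)] each complete path has weight $\rho(T)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem_weights}
Let $G$ be derived from $T$, and let $\eps$ satisfy \textup{(W1)} and
\textup{(W3)}.
\begin{itemize}
\item[(i)] If a path from $u$ to $v$ has weight $c$, then $c^+=\eps(u)$
\textup{[}and $c^*=\eps(v)$\textup{]}.
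\item[(ii)] If an idempotent tree $P$ can be read at $v$, then
$\eps(v)\le\rho(P)$.
\item[(iii)] Paths with the same endpoints have the same weight.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows by induction from $(ab)^+=(ab^+)^+$ [and its dual].

For (ii), use induction on the number of edges of $P$. If there is an edge, then
$P=P'\times(x\times P'')^{(+)}$ [or dually $P=P'\times(P''\times x)^{(*)}$] for
smaller idempotent trees $P'$ and $P''$. Then $\eps(v)\le\rho(P')$, and there is
an edge $v\ar{x}w$ with $\eps(w)\le\rho(P'')$. By (W1),
$\eps(v)\le(x\eps(w))^+\le(x\rho(P''))^+$, as required.

For (iii), since $G$ is tree-like, it suffices to consider paths from $u$ to $v$
when there is also a path from $v$ to $u$. Let their weights be $c$ and $c'$, and
that of the return path $d$. Then $c=c(dc')=(cd)c'=c'$ by (W3).
\end{proof}

By (ii) and (W2), a weighting assigns to $v$ the least value of an idempotent
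tree which can be read at $v$. In particular it is unique if it exists.

\begin{lemma}\label{lem_sew}
Every tree has a weighting. If a derived graph has a weighting, then this extends
to a weighting of any graph obtained from it by a sewing move.
\end{lemma}
\begin{proof}
For a vertex $v$ of $T$, let $D_v$ be the following idempotent tree rooted at $v$.
In the left case it is the part of $T$ reachable from $v$, and in the two-sided
case it is the whole of $T$. Put $\eps(v)=\rho(D_v)$. Then (W2) and (W3) are
clear.

Consider an edge $u\ar{x}v$. In the left case, $(x\times D_v)^{(+)}$ is a factor
of $D_u$, so $\eps(u)\le(x\eps(v))^+$, which is (W1). In the two-sided case,
deleting the edge leaves idempotent trees at $u$ and $v$, with values $e$ and $f$
say. Then $\eps(u)=(exf)^+\le e$ and $\eps(v)=(exf)^*\le f$. So the edge has
weight $exf$, and (W1) holds again.

By Lemma~\ref{lem_weights}(ii), the weight of the trunk is the value of the tree
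formed from $T$ by attaching a copy of $D_v$ at each trunk vertex $v$. This tree
retracts onto $T$, so Theorem~\ref{thm_K} gives (W4).

Now suppose $Q$ is sewn on at a vertex $v$ where $P$ can be read, with
$(P,Q)\in R$. Then $\eps(v)\le\rho(P)=\rho(Q)$. Choose an idempotent tree $D$ of
value $\eps(v)$ which can be read at $v$. The weighting of the tree $D\times Q$
gives its root the weight $\eps(v)$; use it to weight the new vertices. Then (W1)
holds, and so does (W2), because $D\times Q$ maps into the new graph. No new edge
lies on a closed or complete path, so (W3) and (W4) persist.
\end{proof}

\begin{lemma}\label{lem_moves}
In a derived graph with a weighting, every identification or folding move merges
the ends of a path of idempotent weight.
\end{lemma}
\begin{proof}
Suppose $U\in W$ is read in the graph. Write
$U=P_0\times x_1\times P_1\times\dots\times x_n\times P_n$ with each $P_i$
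idempotent. By Lemma~\ref{lem_weights}(ii), the weight of the image of the trunk
is obtained by inserting idempotents into the product
$\rho(P_0)x_1\cdots x_n\rho(P_n)$. This product is idempotent, so the weight is
too, by Lemma~\ref{lem_idem}.

For folding, let $u\ar{x}v$ be the cyclic edge, and let $d$ be the weight of a
path from $v$ to $u$. By (W3), $dx\eps(v)=\eps(v)$. Lemma~\ref{lem_idem}, with
$a=dx$ and $b=\eps(v)$, gives $\eps(v)=\eps(v)dx=dx$. Hence also
$(xd)^2=x\eps(v)d=xd$. If the second edge is $u\ar{x}v'$, then the path in
Lemma~\ref{lem_treelike} has weight $dx\,\eps(v')$. If it is $u'\ar{x}v$, then
that path has weight $\eps(u')\,xd$. Both are products of idempotents.
\end{proof}

The next lemma is the main step. In the left case, merging vertices can allow
more trees to be read at a vertex, and the weighting has to change.

\begin{lemma}\label{lem_merge}
Let $G$ be a derived graph with weighting $\eps$, and let $G'$ be obtained from it
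by an identification or folding move. Then $G'$ has a weighting $\eps'$. Moreover
$\eps'(w)=\eps(w)$, unless some bridge of $G$ separating the start from $w$
becomes cyclic in $G'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_moves}, the move merges $u$ and $v$, where some path from $u$ to
$v$ has idempotent weight $e$. Then $e=e^+=\eps(u)$ and $e\le\eps(v)$. Let $K$ be
the set of vertices lying on paths from $u$ to $v$. Any path with both ends in
$K$ stays in $K$, and the same is therefore true in $G'$.

For $w\in K$, let $a_w$ be the weight of a path from $u$ to $w$. Let $b_w$ be the
weight of a path from $w$ to $v$, multiplied on the right by $e$. These are well
defined by Lemma~\ref{lem_weights}(iii), and
\[
a_wb_w=e,\qquad ea_w=a_w,\qquad a_u=a_v=b_u=b_v=e .
\]
Put $\eps'(w)=b_wa_w$ for $w\in K$, and $\eps'(w)=\eps(w)$ otherwise. Then
$\eps'(w)$ is an idempotent, $\eps'(w)\le\eps(w)$, and $\eps'(u)=\eps'(v)$. So
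$\eps'$ is defined on $G'$.

If $w\in K$ has a path to $u$, of weight $d$, then $b_w=d$ and so
$\eps'(w)=da_w=\eps(w)$. Thus $\eps'=\eps$ on the strongly connected component
$K_0$ of $u$ in $G$. [In the two-sided case $\eps'=\eps$ everywhere. Indeed
$e=e^*=\eps(v)$, so $b_w^*=e$ and $\eps'(w)=(b_wa_w)^*=(ea_w)^*=\eps(w)$.]

\smallskip
\textit{Condition \textup{(W2)}.} For $w\in K$, follow a path from $w$ to $v$ and
then one from $u$ to $w$. Attach at each vertex a tree provided by (W2) for
$\eps$. This gives a tree of value $b_wa_w$ which can be read at $w$ in $G'$.
Applying $(+)$ makes it an idempotent tree with the same value.

\smallskip
\textit{Condition \textup{(W3)}.} Suppose a path of $G$ from $w\in K$ to
$w'\in K$ has old weight $c$. Then $a_{w'}=a_wc$ and $b_w=cb_{w'}$. If the path is
a single edge, its new weight is
\[
\eps'(w)\,c\,\eps'(w')=b_wa_{w'}b_{w'}a_{w'}=b_wa_{w'} .
\]
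Multiplying such weights, we see that every path of $G'$ from $w\in K$ to
$w'\in K$ has new weight $b_wa_{w'}$. This gives (W3) for closed paths meeting
$K$, and other closed paths are unaffected. For a path of $G$ as above, it also
shows that
\begin{equation}\label{eq_new}
\text{the new weight is } b_wa_wc=\eps'(w)\,c .
\end{equation}

\smallskip
\textit{Conditions \textup{(W1)} and \textup{(W4)}.} By
Lemma~\ref{lem_weights}(iii), once (W1) is known we need only check (W4) on one
complete path, which we take to be a path of $G$. In the two-sided case there is
then nothing to prove, so assume we are in the left case.

We claim that an edge of $G$ entering $K$ from outside ends in $K_0$. Let its
terminus be $w$. The edge is not cyclic, since paths between vertices of $K$ stay
in $K$. As its origin can be reached from the start, it is a bridge separating
the start from $w$. So it lies on any path which runs from the start to $u$ and
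then to $w$. The second part of such a path is inside $K$, so the edge lies on
the first part, and hence $w\in K_0$. Also, if the start lies in $K$ then it lies
in $K_0$.

Now (W1) holds for edges entering $K$, because their weights are unchanged. An
edge with origin $w\in K$ and old weight $c$ has new weight $\eps'(w)c$, by
\eqref{eq_new} if its terminus is in $K$ and trivially otherwise. Since
$(\eps'(w)c)^+=\eps'(w)\eps(w)=\eps'(w)$, (W1) holds here too. A complete path of
$G$ which meets $K$ does so in a single segment, beginning in $K_0$. By
\eqref{eq_new} the weight of this segment is unchanged, and (W4) follows.

\smallskip
Finally, if $\eps'(w)\ne\eps(w)$ then we are in the left case and
$w\in K\setminus K_0$. A path from $u$ to $w$ then contains a bridge. This bridge
separates the start from $w$ and becomes cyclic in $G'$.
\end{proof}

\begin{proposition}\label{prop_sound}
If $S\equiv T$ then $\rho(S)=\rho(T)$.
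\end{proposition}
\begin{proof}
Let $\pi$ be a complete path $v_0\ar{x_1}\cdots\ar{x_n}v_n$ in $\cl S$. We claim
that, among the values of the idempotent trees which can be read at $v_i$, there
is a least one $e_i$, and that
\begin{equation}\label{eq_value}
\rho(S)=e_0x_1e_1\cdots x_ne_n .
\end{equation}
Choose a graph $G$ derived from $S$ in which $\pi$ is already a complete path, and
in which every edge of $\pi$ that is cyclic in $\cl S$ is already cyclic. By
Lemmas~\ref{lem_sew} and~\ref{lem_merge}, $G$ and all graphs derived from it have
weightings. In any of these graphs, a bridge separating the start from $v_i$ lies
on $\pi$, and so never becomes cyclic. Hence the weight $e_i$ of $v_i$ is the same
in all of them. Any tree which can be read at $v_i$ in $\cl S$ can be read there
in one of these graphs. The claim now follows from (W2), (W4) and
Lemma~\ref{lem_weights}(ii).

Take morphisms $\phi:\cl S\to\cl T$ and $\psi:\cl T\to\cl S$. The complete paths
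$\pi$ and $\psi\phi(\pi)$ have the same label, so $\psi\phi(v_i)=v_i$ by
Lemma~\ref{lem_rigid}. Therefore the same trees can be read at $v_i$ and at
$\phi(v_i)$. Applying \eqref{eq_value} to $\pi$ in $\cl S$ and to $\phi(\pi)$ in
$\cl T$ gives $\rho(S)=\rho(T)$.
\end{proof}

\begin{theorem}\label{thm_main}
Let $\cQ$ be the class of left adequate or of adequate monoids. The monoid in
$\cQ$ defined by the semispecial presentation $(\ast)$ is the monoid $\cG$ of
closures of trees, up to equivalence. In particular, trees $S$ and $T$ represent
the same element if and only if $\cl S$ accepts $T$ and $\cl T$ accepts $S$. The
dual statement holds for right adequate monoids.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop_adequate}, $\cG$ lies in $\cQ$ and satisfies the
relations, and by Theorem~\ref{thm_K} it is generated by $\Sigma$. By
Proposition~\ref{prop_sound}, every map from $\Sigma$ to a member of $\cQ$ under
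which the relations hold extends to a morphism on $\cG$.
\end{proof}

\section{Arbitrary Presentations}\label{sec_arbitrary}

We now ask whether the restriction to semispecial presentations can be removed,
perhaps by using different automata. The least one could require of the automaton
of $T$ is that it accept every tree equal to $T$. Even this is incompatible with
Stephen's criterion.

\begin{proposition}\label{prop_example}
In the left adequate or adequate monoid
\[
\langle\,a,b,c,d,e,f\mid ae^+b=cd,\ \ cf^+d=ab\,\rangle
\]
we have $ab\neq cd$. However, any birooted graph which accepts all trees
representing one of these two elements also accepts both $ab$ and $cd$.
\end{proposition}
\begin{proof}
A graph accepting $cf^+d$ accepts $cd$, and one accepting $ae^+b$ accepts $ab$.
This proves the second assertion. For the first we construct an adequate monoid
with eighteen elements.

Let $Y=\{0,g,g',h,h'\}$ be the semilattice with $g'<g$, $h'<h$ and $gh=0$. Let
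\[
M=\{1,i,j,m,n\}\cup Y\cup\{a_y,b_y: y\in Y\setminus\{0\}\}.
\]
Put $a_0=b_0=\mu(0)=0$, $\mu(g)=\mu(h')=m$ and $\mu(g')=\mu(h)=n$. Let $1$ be an
identity, and multiply in $Y$ as given. For $y,z\in Y$ and $k\in\{m,n\}$, set
\begin{gather*}
a_yz=a_{yz},\qquad zb_y=b_{zy},\qquad a_yb_z=\mu(yz),\\
ii=i,\qquad jj=j,\qquad ia_y=a_y,\qquad b_yj=b_y,\qquad ik=kj=k.
\end{gather*}
All other products are $0$. The elements other than $0$ and $1$ behave like
entries of an upper triangular matrix: $i$, $Y$ and $j$ lie on the diagonal, and
$a_y$, $b_y$ and $\{m,n\}$ in positions $(1,2)$, $(2,3)$ and $(1,3)$. Associativity
thus reduces to associativity in $Y$.

The idempotents are $1$, $i$, $j$ and the elements of $Y$, and they commute. Put
$a_y^+=m^+=n^+=i$ and $b_y^+=y$ for $y\neq0$. Then $x^+x=x$ for each $x$. Right
multiplication by $x$ is injective on $Mx^+$, because $Mi=\{0,i\}$,
$My=\{z,a_z:z\le y\}$, and $\mu$ is injective on each of $\{0,g',g\}$ and
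$\{0,h',h\}$. So $M$ is left adequate, and by symmetry it is adequate.

Map $a,b,c,d,e,f$ to $a_g,b_g,a_h,b_h,g',h'$ respectively. Both relations hold,
while $ab\mapsto m$ and $cd\mapsto n$.
\end{proof}

We shall now identify the obstruction exactly.

\begin{definition}[Stephen automata]
A $\Sigma$-generated monoid $M\in\cQ$ \textit{has Stephen automata} if there are a
partial order $\sqsubseteq$ on $M$ and birooted graphs $A_m$, for $m\in M$, such
that $A_m$ accepts a tree $T$ if and only if $m\sqsubseteq\rho(T)$.
\end{definition}

This abstracts Stephen's theorem, in which $\sqsubseteq$ is the natural order of
an inverse monoid. By Theorem~\ref{thm_main}, a monoid with a semispecial
presentation has Stephen automata, namely the graphs $\cl T$.

Let $\preceq$ be the least preorder on $M$ such that $aeb\preceq ab$ for all
$a,b\in M$ and $e\in E$. It is compatible with multiplication. We consider two
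conditions:
\begin{itemize}
\item[(O1)] $\preceq$ is antisymmetric;
\item[(O2)] if $b\preceq a$, $e\in E$ and $ae=a$, then $be=b$.
\end{itemize}
In the two-sided case (O2) is automatic, since $b\preceq a$ implies $b^*\le a^*$.

Assume until Theorem~\ref{thm_char} that $M$ satisfies (O1) and (O2). We shall
represent $M$ by binary relations. The starting point is a partially ordered set
$(Z,\preceq)$ containing $(M,\preceq)$, with a right action of $M$ extending
multiplication. We require that for all $z,z'\in Z$, $c\in M$ and $e\in E$:
\begin{itemize}
\item[(Z1)] $ze\preceq z$, and $z'\preceq z$ implies $z'c\preceq zc$;
\item[(Z2)] if $z'\preceq z$ and $ze=z$, then $z'e=z'$;
\item[(Z3)] if $zce=zc$, then $z(ce)^+=zc^+$.
\end{itemize}

In the left case take $Z=M$. Only (Z3) needs proof. If $zce=zc$ then
\[
zc=z(ce)^+ce\preceq z(ce)^+c\preceq zc .
\]
So $z(ce)^+c=zc$ by (O1), and left adequacy gives $z(ce)^+=z(ce)^+c^+=zc^+$.

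In the two-sided case, adjoin to $M$ a new element $e^\sharp$ for each $e\in E$.
Set $e^\sharp c=((ec)^*)^\sharp$ and $(e^\sharp)^*=e$. Declare that
$z\preceq e^\sharp$ when $z^*\le e$, and place no new element below an element of
$M$. Throughout $Z$ we then have $(zc)^*=(z^*c)^*$ and $ze=z\iff z^*\le e$, and
the map $z\mapsto z^*$ is monotone. This gives (Z1) and (Z2). If $zce=zc$ then
$z^*ce=z^*c$. Applying $+$ gives $z^*(ce)^+=z^*c^+$, and (Z3) follows.

For $X\subseteq Z$, write $\up X$ for its upward closure. A \textit{filter} is a
non-empty subset $p=\up p$ in which any two elements have a common lower bound.
Setting $p\cdot c=\up(pc)$ defines an action of $M$ on the set $\mathcal F$ of
filters. For a filter $p$, put
\[
F(p)=\{e\in E: ze=z\text{ for some }z\in p\}.
\]
By (Z2), if $e\in F(p)$ then every element of $p$ has a lower bound in $p$ which
is fixed by $e$. Hence $F(p)$ is closed under products, and $p\cdot e=p$ for
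$e\in F(p)$. Also $F(p)$ contains $1$ and is upward closed in $E$.

For filters $p$ and $q$, write $p\ar{c}q$ if
\[
pc\subseteq q\qquad\text{and}\qquad(cf)^+\in F(p)\text{ for all }f\in F(q).
\]
This implies $c^+\in F(p)$. Clearly $p\ar{e}p$ for $e\in F(p)$, and
$p\ar{c}q\ar{d}r$ implies $p\ar{cd}r$. Say that $c$ is \textit{regular at $p$} if
$ec$ is regular for some $e\in F(p)$.

\begin{lemma}\label{lem_forward}
Let $H\subseteq E$ be non-empty and downward directed, and suppose
$(ch)^+\in F(p)$ for all $h\in H$. Then $q=\up(pcH)$ is a filter,
$H\subseteq F(q)$ and $p\ar{c}q$. If $c$ is regular at $p$ then $q=p\cdot c$.

In particular, $p\ar{c}p\cdot c$ whenever $c^+\in F(p)$.
\end{lemma}
\begin{proof}
By (Z1), $q$ is a filter containing $pc$, and clearly $H\subseteq F(q)$. Let
$f\in F(q)$. By (Z2) there are $z\in p$ and $h\in H$ with $zchf=zch$, and (Z3)
gives $z(chf)^+=z(ch)^+$. This element lies in $p$ and is fixed by $(chf)^+$.
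Since $(chf)^+\le(cf)^+$, we get $(cf)^+\in F(p)$.

Suppose $ec$ is regular, with $e\in F(p)$. For $h\in H$ the element $ech$ is
regular, so $ech=(ech)^+c$ by Lemma~\ref{lem_reg}. Here
$(ech)^+=e(ch)^+\in F(p)$. So for $z\in p$ we have $zch\succeq zech\in pc$, and
$q=p\cdot c$. For the last assertion take $H=\{1\}$.
\end{proof}

\begin{lemma}\label{lem_product}
Suppose $p\ar{c}q\ar{d}r$. Then $cd$ is regular at $p$ if and only if $c$ is
regular at $p$ and $d$ is regular at $q$.
\end{lemma}
\begin{proof}
Suppose $ec$ and $fd$ are regular, with $e\in F(p)$ and $f\in F(q)$. By
Lemma~\ref{lem_reg}, $(ecf)^+cd=(ec)(fd)$. This is regular, and
$(ecf)^+\in F(p)$.

Conversely, suppose $ecd$ is regular with $e\in F(p)$. Put $g=(ecd)^+$, which lies
in $F(p)$ because $p\ar{cd}r$. By Lemma~\ref{lem_reg}, $k=gc$ is regular. For
$z\in p$, the element $zk$ lies in $q$ and is fixed by $k^{-1}k$, so
$k^{-1}k\in F(q)$. Finally $k^{-1}kd=k^{-1}(ecd)$ is regular.
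\end{proof}

\begin{lemma}\label{lem_backward}
Suppose $q\ar{d}r$ and $d$ is regular at $q$. Then there is a filter $q'$ with
$q\ar{1}q'\ar{d}r$, such that $d$ is regular at $q'$ and $q'\cdot d=r$.
\end{lemma}
\begin{proof}
Let $k=gd$ be regular, with $g\in F(q)$, and put $q'=r\cdot k^{-1}$. We have
$q\ar{k}r$, so $(k^{-1})^+=k^{-1}k\in F(r)$. By Lemma~\ref{lem_forward},
$r\ar{k^{-1}}q'$, and hence $q\ar{k^+}q'$.

It follows that $k^+\in F(q)$, that $q=q\cdot k^+\subseteq q'$, and that
$k^+h\in F(q)$ for all $h\in F(q')$. Thus $q\ar{1}q'$ and $F(q')=F(q)$. In
particular $g$ and $d^+$ lie in $F(q')$. So $d$ is regular at $q'$, and
$q'\cdot d=q'\cdot k=r\cdot k^{-1}k=r$. Lemma~\ref{lem_forward} now gives
$q'\ar{d}r$.
\end{proof}

The relation $\ar{1}$ need not be equality. We correct this with a rational
coordinate, which stays constant along regular steps and increases along all
others. Let $V=\mathcal F\times\mathbb Q$. For $c\in M$, let $\theta(c)$ consist of
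the pairs $((p,s),(q,t))$ such that $p\ar{c}q$ and either
\begin{itemize}
\item $c$ is regular at $p$, $q=p\cdot c$ and $s=t$; or
\item $c$ is not regular at $p$ and $s<t$.
\end{itemize}

\begin{proposition}\label{prop_theta}
The map $\theta:M\to\Rel(V)$ preserves multiplication, the identity, $+$
\textup{[}and $*$\textup{]}.
\end{proposition}
\begin{proof}
An idempotent $e$ is regular at every filter, so $\theta(e)$ is the identity
relation on $\{(p,s):e\in F(p)\}$. By Lemma~\ref{lem_forward}, the domain of
$\theta(c)$ is $\{(p,s):c^+\in F(p)\}$. Thus $\theta$ preserves $1$ and $+$.
Lemma~\ref{lem_product} shows that $\theta(c)\theta(d)\subseteq\theta(cd)$.

Conversely, let $((p,s),(r,t))\in\theta(cd)$. Apply Lemma~\ref{lem_forward} with
$H=\{(df)^+:f\in F(r)\}$ to obtain a filter $q$ with $p\ar{c}q$ and
$H\subseteq F(q)$. For $z\in p$ and $f\in F(r)$ we have
\[
zc(df)^+d\succeq zc(df)^+df=zcdf\in r .
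\]
So $qd\subseteq r$, and $q\ar{d}r$. We find a point of $V$ through which our pair
factors, using Lemma~\ref{lem_product} in each of three cases.

If $c$ is regular at $p$, then $q=p\cdot c$ and we use $(q,s)$. Indeed, either $d$
is regular at $q$, in which case $r=p\cdot cd=q\cdot d$ and $s=t$, or it is not, in
which case $s<t$.

If $c$ is not regular at $p$ and $d$ is not regular at $q$, then $s<t$ and we use
$(q,(s+t)/2)$.

If $c$ is not regular at $p$ but $d$ is regular at $q$, then $s<t$ and we use
$(q',t)$, with $q'$ from Lemma~\ref{lem_backward}.

[It remains to show that the range of $\theta(d)$ is $\{(r,t):d^*\in F(r)\}$. If
$q\ar{d}r$ then $d^*$ fixes the elements of $qd\subseteq r$, so $d^*\in F(r)$.
Conversely, suppose $d^*\in F(r)$, and let $q$ be the filter
$\up\{((df)^+)^\sharp:f\in F(r)\}$. For $f\in F(r)$ we have
\[
((df)^+d)^*\ge(df)^*=d^*f\in F(r).
\]
Since $g^\sharp\in r$ for every $g\in F(r)$, this gives $qd\subseteq r$, and so
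$q\ar{d}r$. Then $\theta(d)$ relates $(q,t-1)$ to $(r,t)$ if $d$ is not regular at
$q$. Otherwise it relates $(q',t)$ to $(r,t)$, with $q'$ from
Lemma~\ref{lem_backward}.]
\end{proof}

\begin{theorem}\label{thm_char}
For a $\Sigma$-generated left adequate monoid $M$, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ has Stephen automata;
\item[(ii)] $M$ embeds in some $\Rel(V)$, preserving multiplication, the identity
and $+$;
\item[(iii)] $M$ satisfies \textup{(O1)} and \textup{(O2)}.
\end{itemize}
An adequate monoid has Stephen automata for two-sided trees if and only if it has
such an embedding which also preserves $*$, and this holds if and only if it
satisfies \textup{(O1)}.
\end{theorem}
\begin{proof}
We treat the two cases together, recalling that (O2) is automatic in the
two-sided case.

Assume (i). A graph which accepts $S\times P\times T$, with $P$ idempotent, also
accepts $S\times T$. Hence $m\preceq n$ implies $m\sqsubseteq n$, and (O1) holds.
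Suppose $b\preceq a=ae$, and let $P$ be an idempotent tree of value $e$. Then $A_b$
accepts a tree of the form $T\times P$ with $\rho(T)=a$, so $P$ can be read at its
end vertex. Therefore $b\sqsubseteq be$. Since also $be\preceq b$, we have $be=b$,
which is (O2).

Assume (ii). Each idempotent $e=e^+$ is represented by a subset of the identity
relation, so $\preceq$ implies inclusion. Both (O1) and (O2) follow.

Assume (iii), and construct $\theta$ as above. For $m\in M$, we have
$\up\{m^+\}\cdot m=\up\{m\}$. By Lemma~\ref{lem_forward}, $\theta(m)$ therefore
contains a pair
\[
\pi_m=\bigl((\up\{m^+\},0),\ (\up\{m\},t)\bigr)
\]
with $t\in\{0,1\}$. If $\pi_m\in\theta(n)$ then $m^+n\in\up\{m\}$, so
$m\preceq m^+n\preceq n$. Conversely, if $m\preceq n$ then
$\theta(m)\subseteq\theta(n)$, by Proposition~\ref{prop_theta}. Thus
\[
\pi_m\in\theta(n)\iff m\preceq n .
\]
By (O1), $\theta$ is injective, which proves (ii). Let $G$ be the graph on $V$ with
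an edge labelled $x$ for each pair in $\theta(x)$. Then $T_G=\theta(\rho(T))$ for
every tree $T$. Taking $A_m$ to be $G$ with roots $\pi_m$, and $\sqsubseteq$ to be
$\preceq$, proves (i).
\end{proof}

\section{Remarks and Consequences}\label{sec_remarks}

When there are no relations we have $\cl T=T$, and Theorem~\ref{thm_main} reduces
to the main theorems of \cite{KFree,KLeft}. More generally, if $R$ is empty then
there is no sewing and $\cl T$ is finite. Each equivalence class then contains a
unique pruned graph up to isomorphism, its core \cite{HN}. So the presented
monoid consists of finite pruned graphs, and is multiplied by gluing, closing and
pruning.

For a pretzel monoid, $W$ is the set of words representing the identity of a right
cancellative monoid $C$. Applying Lemma~\ref{lem_moves} with $M=C$ shows that every
folding move is also an identification move, and we recover the construction of
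\cite{HKS}. If $C$ is cancellative, the same argument shows that identification
and pruning of two-sided trees give the adequate monoid with this presentation.
For other sets $W$, folding is needed. For instance, if $W=\{xy\}$ then
$(xy)^+x=xy^+$ by Lemma~\ref{lem_idem}, but identification alone does not make the
first tree accept the second.

The closure of a left adequate tree is the same graph in the left and two-sided
cases. Theorem~\ref{thm_main} therefore extends the embedding theorem of
\cite{KLeft} as follows.

\begin{theorem}
Consider a semispecial presentation involving only left adequate trees. The left
adequate monoid it defines embeds naturally in the adequate monoid it defines.
\end{theorem}

In particular, the left and right pretzel monoids of a cancellative monoid embed
in the two-sided one. We also obtain an algorithm.

\begin{theorem}
Given a finite set $W$ of trees and trees $S$ and $T$, one can decide in
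polynomial time whether $S=T$ in the left, right or two-sided adequate monoid
$\langle\Sigma\mid U=U^+\ (U\in W)\rangle$.
\end{theorem}
\begin{proof}
For a finite graph $G$ and a tree $U$, the relation $U_G$ can be computed in
polynomial time using composition, domain and range. The cyclic edges can also be
found in polynomial time. Each move which changes the graph reduces the number of
vertices. So we can compute $\cl S$ and $\cl T$ and test the criterion of
Theorem~\ref{thm_main}.
\end{proof}

Every inverse monoid has a semispecial presentation. Given an inverse monoid
presentation with generators $X$ and relations $u_i=v_i$, take
$\Sigma=X\cup X^{-1}$ and the relations
\[
xx^{-1}=x^+\quad(x\in\Sigma),\qquad u_iv_i^{-1}=u_i^+=v_i^+ .
\]
The first family makes the generators regular, so the monoid is inverse. In an
inverse monoid, the second family is equivalent to the relations $u_i=v_i$. Every
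edge of a closure is now cyclic, so (C3) is the usual folding condition, and
Theorem~\ref{thm_main} becomes a form of Stephen's theorem. In particular, since
finitely presented groups are included, the word problem for a finite semispecial
presentation can be undecidable.

For presentations which are not semispecial, the automata of
Theorem~\ref{thm_char} are built from the monoid, and we give no procedure for
building them from the relations. However, every monoid in $\cQ$ is closely
approximated by one to which Theorem~\ref{thm_main} applies.

\begin{theorem}
Every left, right or two-sided adequate monoid $M$ is the image of a monoid $\cG$
of closed graphs, under a morphism for which each regular element of $M$ has
exactly one preimage.
\end{theorem}
\begin{proof}
Choose generators for $M$, let $\cG$ be presented by all the semispecial relations
which hold in $M$, and let $\eta:\cG\to M$ be the natural surjection. If $e\in\cG$
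is idempotent and $\eta(a)=\eta(e)$, then $a=e$ is a defining relation. Suppose
$\eta(a)=\eta(a')$ is regular, and choose $b$ mapping to its inverse. Then
$ab=a^+=(a')^+$ and $ba=b^+=ba'$. Hence $a=aba=aba'=a'$.
\end{proof}

\end{document}
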